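# Calibration-free conditional control and single-shot readout of nuclear spin nano-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum simulator made of nuclear spins needs a precise readout of many nuclei whose couplings to the sensor are unequal and mostly unknown. Here we construct a sequence of global radio frequency pulses that rotates all $N$ nuclei by the same angle, conditional on the state of one nitrogen-vacancy (NV) centre. It works for unknown hyperfine vectors of any direction and in the presence of nuclear dipolar couplings. For error $\varepsilon$ and hyperfine strengths of at least $a_{\min}$, it takes time $O(a_{\min}^{-1}\log(N/\varepsilon))$, which we prove is optimal. The gate gives a non-demolition, single-shot measurement of the total magnetization with single-spin resolution from $O(\log N)$ NV readouts, at any fixed optical contrast. Readout by polarization transfer needs at least $N$ and destroys the state. We also treat extended layers and give complete initialization of resolved nuclei. The results are analytical and assume ideal pulses and a coherent NV.

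---

Quantum simulators use a controllable many-body system to study Hamiltonians that are hard to treat classically. Nuclear spins in diamond are attractive for this purpose because they are long-lived, interact through known dipolar forces, and can be reached optically through an NV centre [1]. Unden *et al.* [2] grew a nanometre-thick $^{13}$C layer and polarized, drove and detected a few tens of its spins with one NV and radio frequency (RF) pulses.

Two challenges remain in reading out such an ensemble. The first is cost. Reference [2] uses polarization readout via polarization inversion (PROPI) [3], which extracts at most one spin flip per optical cycle. This erases the measured state, and dark states [4] limit the transfer. The second is the spread of the hyperfine couplings $a_i$. Phase estimation with a central spin is efficient, but it measures the weighted sum $\sum_i a_iI_i^z$ [5,6]. Wang and Terhal [7] obtain the magnetization itself from logarithmically many measurements, with equal, known couplings and non-interacting spins. Selective gates [8,9] and parallel gates [10,11] handle unequal couplings once these have been characterized. Electron-conditional RF inversion of an ensemble has been used to read out the electron [12].

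Here we remove both limitations. The central result is an NV-controlled collective rotation that requires only bounds on the couplings. We show that its duration is optimal among all protocols, including those with feedback and quantum memory. It extends the logarithmic readout of Ref. [7] to unequal, unknown and interacting spins. To our knowledge, neither a gate with these guarantees nor the matching lower bound has been given before. Technical derivations are in the Supplementary Material (S1–S5).

The system consists of $N$ nuclear spins $1/2$ and the NV levels $|0\rangle=|m_s=0\rangle$ and $|1\rangle=|m_s=-1\rangle$. With $\hbar=1$ and $P=|1\rangle\langle1|$,

$$
H=P\sum_i\mathbf A_i\cdot\mathbf I_i+\sum_{i<j}\mathbf I_i\cdot D_{ij}\,\mathbf I_j+\mathbf B(t)\cdot\sum_i\mathbf I_i . \tag{1}
$$

The dipolar tensors $D_{ij}$ are real, symmetric and traceless. The uniform control field $\mathbf B(t)$ includes the static field. NV rotations and global nuclear rotations are taken to be instantaneous. The *secular case*, which describes the rotating frame at high field, has $\mathbf A_i=a_i\hat z$ and $D_{ij}\propto\mathrm{diag}(-1,-1,2)$.

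The individual couplings are unknown. We know only bounds $a_{\min}$, $a_{\max}\ge2a_{\min}$ and $g$ such that

$$
a_{\min}\le|\mathbf A_i|\le a_{\max},\qquad \frac{a_{\max}}2+\sum_{j\ne i}\|\mathbf I_i\cdot D_{ij}\mathbf I_j\|\le g \tag{2}
$$

for all $i$. The magnetization is $M=\sum_iI_i^z$, and $R_\nu(\alpha)=e^{-i\alpha\,\nu\cdot\mathbf I}$ is a single-spin rotation.

An optical readout measures the NV in the basis $|0\rangle,|1\rangle$ and resets it. It returns $y=\pm1$ with mean $b+C$ or $b-C$ for the two levels, where $C>0$ is the contrast. We treat it as instantaneous. In the secular case a finite duration does not affect $M$, which is conserved for every trajectory of the NV.

**Theorem 1 (conditional rotation).** *For every angle $\varphi$ and $0<\varepsilon<1$, there is a sequence of global RF pulses that implements*

$$
U(\varphi)=e^{-i\varphi PM}
$$

*with operator-norm error at most $\varepsilon$, for all couplings satisfying (2). Its duration obeys*

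$$
T\le\frac{c}{a_{\min}}\Big[1+\ln\frac{16N}{\varepsilon}\Big], \tag{3}
$$

*with $c=120$ in general and $c=11$ in the secular case. It contains $O\big((gT)^{3/2}\sqrt{N/\varepsilon}\big)$ pulses. Conjugation by a global pulse gives any other rotation axis.*

*Proof.* Put

$$
\tau=\frac{2\pi}{a_{\min}+a_{\max}},\qquad s=\sin\frac{\tau a_{\min}}2 .
$$

Then $\sin(\tau|\mathbf A_i|/2)\ge s$ for all $i$. Also $\tau/s\le\pi/a_{\min}$ and $\tau\le2\pi/(3a_{\min})$.

Icosahedral averaging [13] removes the dipolar term and rescales the hyperfine term with either sign (S1). It supplies blocks that apply $V_i=e^{-i\tau\mathbf A_i\cdot\mathbf I_i}$, or its inverse, to each nucleus when the NV is in $|1\rangle$, and do nothing when it is in $|0\rangle$. One block and one inverse block together last $3\sqrt5\,\tau$.

Let $W(V)$ be any product of $V$, $V^\dagger$ and fixed rotations. The corresponding sequence applies $W(\mathbb 1)$ to every nucleus in the branch $|0\rangle$, and $W(V_i)$ to nucleus $i$ in the branch $|1\rangle$. We therefore need $W(\mathbb 1)=\mathbb 1$ and $W(V_i)\approx R_z(\varphi)$, without knowing the axis or the angle of $V_i$.

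We start from the fixed-point sequence of Yoder, Low and Chuang [14]. For $L=2l+1$ and $0<\lambda_0<1$, let

$$
G=\big[VR_z(\alpha_l)V^\dagger R_z(\beta_l)\big]\cdots\big[VR_z(\alpha_1)V^\dagger R_z(\beta_1)\big]\,V,
$$

with $\alpha_j=-\beta_{l-j+1}=2\cot^{-1}\!\big(\sqrt{\lambda_0}\tan(2\pi j/L)\big)$. Their result is

$$
|\langle\uparrow|G|\uparrow\rangle|=\frac{\big|\mathcal T_L\big(\sqrt{(1-\lambda)/(1-\lambda_0)}\big)\big|}{\mathcal T_L\big(1/\sqrt{1-\lambda_0}\big)},\qquad \lambda=|\langle\downarrow|V|\uparrow\rangle|^2,
$$

where $\mathcal T_L$ is the Chebyshev polynomial. For $\lambda\ge\lambda_0$ this gives

$$
|\langle\uparrow|G|\uparrow\rangle|\le\delta:=\frac1{\cosh(L\,\mathrm{artanh}\sqrt{\lambda_0})}\le2e^{-L\sqrt{\lambda_0}} . \tag{4}
$$

The uncontrolled phases of $G$ are removed by using it twice, as in composite phase gates [15]. Define

$$
u_z(\alpha)=R_z(\alpha/2)\,G^\dagger R_z(\alpha/2)\,G .
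$$

If $V=\mathbb 1$, then $G$ is diagonal and $u_z(\alpha)=R_z(\alpha)$. In general $G^\dagger I^zG=\nu\cdot\mathbf I$ for a unit vector $\nu$ with $\nu_z=2|\langle\uparrow|G|\uparrow\rangle|^2-1$. If $\lambda\ge\lambda_0$, then $|\nu+\hat z|\le2\delta$, and hence

$$
\|u_z(\alpha)-\mathbb 1\|=\|R_\nu(\alpha/2)-R_{-\hat z}(\alpha/2)\|\le2\delta . \tag{5}
$$

Let $u_x(\alpha)$ be the same sequence with every $R_z$ replaced by $R_x$. If $V$ rotates by $\theta$ about the unit vector $\mathbf e$, the relevant values of $\lambda$ for the two sequences are

$$
\lambda_z=(1-e_z^2)\sin^2\frac\theta2,\qquad\lambda_x=(1-e_x^2)\sin^2\frac\theta2 .
$$

For $V=V_i$ their sum is at least $s^2$. With $\lambda_0=s^2/2$, at least one of $u_z$ and $u_x$ is thus within $2\delta$ of the identity. We do not know which, and nothing is guaranteed about the other.

A group commutator resolves this, since it is trivial when either argument is. This is the device of Barrington's theorem [16]. Set

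$$
W=R_z(\varphi)\;u_x(\pi)\,u_z(\varphi/2)\,u_x(\pi)^\dagger\,u_z(\varphi/2)^\dagger . \tag{6}
$$

At $V=\mathbb 1$ the commutator equals $R_z(-\varphi)$, so $W(\mathbb 1)=\mathbb 1$ exactly. For unitaries $u$ and $v$,

$$
\|uvu^\dagger v^\dagger-\mathbb 1\|=\|[u,v]\|\le2\min\{\|u-\mathbb 1\|,\|v-\mathbb 1\|\}.
$$

Therefore $\|W(V_i)-R_z(\varphi)\|\le4\delta$, and the error on $N$ spins is at most $4N\delta$.

Take the smallest odd $L\ge\sqrt2\,s^{-1}\ln(16N/\varepsilon)$, so that $4N\delta\le\varepsilon/2$. Equation (6) contains $4L$ blocks of each sign, so

$$
T=12\sqrt5\,L\tau\le\frac{12\sqrt5\,\pi}{a_{\min}}\Big[\sqrt2\ln\frac{16N}\varepsilon+\frac43\Big].
$$

This implies (3). The decoupling error is at most $\varepsilon/2$ with the stated number of pulses (S1).

In the secular case, S1 supplies $V_i^{\pm1}=e^{\mp i\tau a_iI_i^x}$ in time $\sqrt3\,\tau$. Then $W=R_z(\varphi)u_z(-\varphi)$ with $\lambda_0=s^2$ suffices, with error $2N\delta$. Taking the smallest odd $L\ge s^{-1}\ln(8N/\varepsilon)$ gives $T=2\sqrt3\,L\tau$, which implies (3) with $c=11$. ∎

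Next we use the gate for readout. The NV is prepared in an equal superposition, $U(\varphi)$ is applied, and a $\pi/2$ pulse with phase $\chi$ precedes the optical readout. For $M=m$, the outcome has mean

$$
b+C\cos(\varphi m+\chi). \tag{7}
$$

No coupling constant appears in (7). With ideal gates every step commutes with $M$, so the cycle can be repeated on the same nuclear state.

**Theorem 2 (readout).** *Under (2), $M$ can be measured exactly and without demolition, on any nuclear state and with failure probability at most $2\eta$, in each of the following ways.*

*(a) For $C=1$: with $\lceil\log_2(N+1)\rceil$ readouts and total time $O\big(a_{\min}^{-1}\log N\,\log(N/\eta)\big)$.*

*(b) For any $C>0$: with $n=\lceil32\,C^{-2}\ln(N/\eta)\rceil$ readouts, each after one gate of error $\eta/n$. No feedback and no knowledge of $b$ is needed.*

*(c) With $\lceil\log_2(N+1)\rceil$ memory qubits, if operations on the NV and memory are ideal and instantaneous: in total time $O\big(a_{\min}^{-1}\log(N/\eta)\big)$.*

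Success means that the output agrees with a projective measurement of $M$ made before or after the protocol. Parts (a) and (b) use the controls of Ref. [2] and are proved in S2. Part (c) is proved in S3.

For comparison, PROPI infers $M$ from the number of transferred quanta. Covering all $N+1$ values therefore takes at least $N$ steps. For $b=0$, each step adds a variance of at least $1-C^2$ to the summed signal, while one flip shifts it by $2C$. A standard error of half a flip then requires at least $N^2(1-C^2)/C^2$ readouts, spread over repeated preparations. Table I summarizes the methods.

| Method | Quantity measured | Couplings | Ideal readouts | Non-demolition |
|---|---|---|---|---|
| PROPI [2,3] | transferred flips | unknown | at least $N$ | no |
| Field estimation [5] | $\sum_ia_iI_i^z$ | unknown | logarithmic in precision | yes |
| Spin-by-spin readout [9] | each $I_i^z$ | resolved, calibrated | $N$ | yes |
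| Phase estimation [7] | $M$ | equal, known | $O(\log N)$ | yes |
| Theorem 2 | $M$ | unknown, any direction | $\lceil\log_2(N+1)\rceil$ | yes |

*Table I. Methods for reading out $N$ spins through one central qubit.*

These scalings are optimal, apart from one factor of $\log N$ in the time of part (a). To state this, we allow arbitrary ancillas, arbitrary instantaneous operations on the NV and ancillas, and uniform fields that depend on earlier measurement results.

**Theorem 3 (optimality).** *There is an absolute constant $c_0>0$ such that the following holds for protocols that work for all couplings satisfying (2), even in the secular case.*

*(a) Implementing $U(\pi)$ with error $\varepsilon\le1/10$ takes time at least $c_0\,a_{\min}^{-1}\ln(N/\varepsilon)$.*

*(b) Determining $M$ with success probability $2/3$ takes time at least $c_0\,a_{\min}^{-1}\ln N$.*

*(c) If all results come from optical readouts with $b=0$, determining $M$ with failure probability $\eta$ takes at least $C^{-2}[(1-\eta)\log_2(N+1)-1]$ readouts.*

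The proof is in S4. Together with Theorems 1 and 2, it fixes the time of the gate at $\Theta(a_{\min}^{-1}\log(N/\varepsilon))$. With a small memory and fixed failure probability, the time of the measurement is $\Theta(a_{\min}^{-1}\log N)$.

Condition (2) describes a finite cluster. In an extended layer the couplings fall continuously to zero, and one must choose which region to measure. The same sequence provides a window with a flat top.

**Theorem 4 (extended layers).** *Drop the lower bound on $|\mathbf A_i|$ in (2). Choose a threshold $a_0\le a_{\max}/2$ and $0<\delta<1/4$. There is an explicit weight $w(\mathbf A)\in[0,1]$ with*

$$
w\ge1-16\delta^2\quad\text{for }a_0\le|\mathbf A|\le a_{\max},\qquad w=O\big(|\mathbf A|^2a_0^{-2}\ln^2(2/\delta)\big),
$$

*such that the following holds for $M_w=\sum_iw(\mathbf A_i)I_i^z$. For $|\varphi|\le\pi$, the gate $e^{-i\varphi PM_w}$ can be implemented with error $\varepsilon$ in time $a_0^{-1}\ln(2/\delta)\,e^{O(\sqrt{\ln(N/\varepsilon)})}$. With $O(C^{-2}\log(N/\eta))$ readouts, $M_w$ is measured without demolition to within $1/2$, with failure probability at most $2\eta$.*

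The proof is in S5. All nuclei above the threshold count almost equally. For dipolar hyperfine couplings, the weight of distant nuclei falls at least as fast as $r^{-6}$.

Finally we turn to initialization and individual control, where knowledge of the couplings is useful. Suppose that $\mathbf A_k$ is known, that $|\mathbf A_k|\ge\Delta$, and that $|\mathbf A_i-\mathbf A_k|\ge\Delta$ for all $i\ne k$. Apply the uniform field $-\mathbf A_k$ during the blocks, and use (6) for the range $[\Delta,2a_{\max}]$.

In the branch $|0\rangle$ every nucleus sees $-\mathbf A_k$ and is rotated. In the branch $|1\rangle$ nucleus $i$ sees $\mathbf A_i-\mathbf A_k$, so all nuclei except $k$ are rotated. Undoing the common rotation leaves an NV-controlled rotation of nucleus $k$ alone. The estimates above give error $\varepsilon$ in time $O(\Delta^{-1}\log(N/\varepsilon))$.

With NV rotations this yields CNOT gates in both directions, and hence a SWAP. If every nucleus is resolved in this way, control is universal. Moreover, $N$ resets, each followed by a SWAP, polarize the ensemble completely in time $O(N\Delta^{-1}\log(N/\varepsilon))$, with no dark states. Selective gates are well established [8,9]. The condition here involves only the full hyperfine vectors, so it also covers sites that share both $A_\parallel$ and $|A_\perp|$ and differ in azimuth.

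As an example of the scales involved, take the secular case with $N=30$ and $|a_i|/2\pi$ between 10 and 50 kHz. Then $\tau=16.7\ \mu$s and $s=1/2$. For $L=15$, Eq. (4) gives $2N\delta<0.032$, and the gate lasts $0.87$ ms. Five gates determine $M$ when the optical readout is ideal.

This example is beyond the sample of Ref. [2] in two respects. First, its NV had $T_2=50\ \mu$s, although far longer coherence has been reached under dynamical decoupling [17]. Second, our worst-case decoupling bound asks for RF cycles of order 10 ns, much shorter than present pulses. We have not determined how much slower the cycles can be in a particular sample. At this $N$ the gain is the single-shot, non-demolition readout, and the gain in time is asymptotic.

In conclusion, one NV centre and global RF pulses can rotate an ensemble of unequally coupled, interacting nuclei conditionally and uniformly, without calibration and in optimal time. This reduces the cost of a single-spin-resolved magnetization measurement from at least $N$ destructive steps to $O(\log N)$ non-demolition readouts. The construction uses only Eq. (1), so it also applies to other central spins with a bath of spin-1/2 nuclei and the same controls.

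## Supplementary Material

### S1. Dipolar decoupling

Set $\mathbf B=0$ between pulses. In a toggling frame $R\in SO(3)$, the couplings become $\mathbf A_i\cdot R\,\mathbf I_i$ and $\mathbf I_i\cdot R^TD_{ij}R\,\mathbf I_j$.

Take the twelve rotations by an angle $\vartheta$ about the vertex directions of an icosahedron. For $\vartheta=2\pi/5$ or $4\pi/5$, they form a conjugacy class of the icosahedral rotation group. Vectors and traceless symmetric tensors carry absolutely irreducible representations of this group, of dimensions 3 and 5. By Schur's lemma, the class average multiplies them by

$$
\frac{1+2\cos\vartheta}3=\frac{1\pm\sqrt5}6,\qquad\frac{1+2\cos\vartheta+2\cos2\vartheta}5=0,
$$

respectively. The first class therefore gives $V_i$ in time $6\tau/(\sqrt5+1)$, and the second gives $V_i^\dagger$ in time $6\tau/(\sqrt5-1)$. These times add to $3\sqrt5\,\tau$.

In the secular case, use three frames that take $I^z$ to $\pm I^x,\pm I^y,\pm I^z$, with a common sign [19]. The dipolar average vanishes, and the hyperfine average is $\pm a_i(I_i^x+I_i^y+I_i^z)/3$. A fixed rotation turns this into $\pm a_iI_i^x/\sqrt3$.

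To bound the error, fix an NV branch. Let the toggled Hamiltonians $H_k$ have time fractions $p_k$ with $\sum_kp_k=1$. One cycle of length $t_c$ runs through them in order and then in reverse. Put $h_k=p_kH_k$ and $h_{>k}=\sum_{j>k}h_j$. The second-order product formula bound of Ref. [18] states that this cycle differs from $e^{-it_c\sum_kh_k}$ by at most

$$
\frac{t_c^3}{12}\sum_k\|[h_{>k},[h_{>k},h_k]]\|+\frac{t_c^3}{24}\sum_k\|[h_k,[h_k,h_{>k}]]\| .
$$

Each $H_k$ is a sum of one- and two-spin terms. Their norms add to at most $g$ at each site and at most $Ng$ overall. Commuting $H_k$ with an operator on $q$ spins multiplies the total norm by at most $2qg$ and adds at most one spin to each term. Every double commutator of the $H_k$ therefore has norm at most $6g\cdot4g\cdot Ng=24Ng^3$.

With $r_k=\sum_{j>k}p_j$, we have $\sum_kp_kr_k^2\le1/3$ and $\sum_kp_k^2r_k\le1/4$. The error per cycle is thus at most $(1/36+1/96)\,24Ng^3t_c^3<Ng^3t_c^3$. Over a total time $T$ it is at most

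$$
Ng^3t_c^2\,T . \tag{S1}
$$

The evolution is block diagonal in the NV state, so this also bounds the joint error. Choosing $t_c\le(\varepsilon/2Ng^3T)^{1/2}$ gives error $\varepsilon/2$ and the pulse count of Theorem 1.

The uniform field $-\mathbf A_k$ used for addressing is averaged in the same way as a hyperfine vector. It increases $g$ by at most $a_{\max}/2$.

### S2. Proof of Theorem 2(a) and (b)

With ideal gates all Kraus operators commute with $M$, so it suffices to consider an eigenvalue $m$. Replacing $n$ ideal gates by gates of error $\eta/n$ changes any probability by at most $\eta$.

**(a)** This is iterative phase estimation, as in Ref. [7]. The number $q=m+N/2$ is an integer between $0$ and $N$. In round $k=0,1,\dots$ choose

$$
\varphi=\pi/2^k,\qquad\chi=\varphi\,[N/2-(q\bmod2^k)],
$$

using the bits of $q$ already found. Then $\varphi m+\chi$ equals $\pi$ times the $k$-th bit of $q$, modulo $2\pi$. By (7), this bit is obtained with certainty. After $\lceil\log_2(N+1)\rceil$ rounds $q$ is known, and (3) gives the total time.

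**(b)** We use random angles, following Ref. [20]. In each round draw $\varphi_k$ and $\chi_k$ independently and uniformly from $[-\pi,\pi]$. Output the value $m'$ that maximizes

$$
Y(m')=\sum_{k=1}^ny_k\cos(\varphi_km'+\chi_k).
$$

Averaging over $\chi_k$ removes $b$, and each term has mean

$$
\frac C2\,\frac{\sin\pi(m-m')}{\pi(m-m')} . \tag{S2}
$$

This is $C/2$ for $m'=m$ and zero for every other allowed value. The terms of $Y(m)-Y(m')$ are independent, lie in $[-2,2]$, and have mean $C/2$. Hoeffding's inequality gives $\Pr[Y(m')\ge Y(m)]\le e^{-nC^2/32}$. A union bound over the $N$ wrong values gives failure probability at most $\eta$ for ideal gates. ∎

### S3. Proof of Theorem 2(c)

We obtain all bits in one pass by making $\varphi$ depend on the memory, while the RF sequence stays fixed.

Since $W(\mathbb 1)=\mathbb 1$, moving all fixed rotations in (6) to the right gives

$$
W=\prod_{k=1}^{8L}Q_kV^{\pm1}Q_k^\dagger ,
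$$

with known rotations $Q_k$ that depend on $\varphi$. Each factor has the form $e^{-i\tau\mathbf A\cdot S\mathbf I}$ with a known matrix $S\in O(3)$.

Let the RF pulses visit all 60 icosahedral frames $R$ for equal times. This averages the dipolar term to zero, whatever the NV does. In frame $R$, keep the NV in $|1\rangle$ for the fraction

$$
f_S(R)=\frac12+\frac16\,\mathrm{tr}(S^TR)\in[0,1]
$$

of the time, and in $|0\rangle$ otherwise. Schur orthogonality gives the group averages $\langle R\rangle=0$ and $\langle R_{ab}R_{cd}\rangle=\delta_{ac}\delta_{bd}/3$. Hence $\langle f_S(R)R\rangle=S/18$, and each factor of $W$ takes time $18\tau$.

Only the times of the NV flips depend on $S$, and these flips can be controlled by the memory. The NV starts and ends in $|0\rangle$. For each memory value the error obeys (S1), which holds for arbitrary time fractions.

With $n=\lceil\log_2(N+1)\rceil$, we thus implement

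$$
\sum_{j=0}^{2^n-1}|j\rangle\langle j|\otimes e^{-2\pi ijM/2^n}
$$

with error $\eta$ in time $144L\tau=O(a_{\min}^{-1}\log(N/\eta))$. Start the memory in the uniform superposition. After the gate, apply the phases $e^{-\pi ijN/2^n}$ and a Fourier transform. Measuring the memory then gives $M+N/2$. ∎

### S4. Proof of Theorem 3

Write $a=a_{\min}$. Consider instances with $D_{ij}=0$ and $\mathbf A_i=a_i\hat z$, in which nucleus $i$ starts up or down, $z_i=\pm1$. We build two ensembles with different magnetization that a short protocol cannot distinguish. This is the moment-matching method of statistics [21].

*Dependence on one coupling.* Fix a protocol of duration at most $T$, an output event, and all nuclei except one. Let $p_\pm(x)$ be the probability of the event when that nucleus has coupling $x$ and $z=\pm1$. These functions are defined for all real $x$.

Purify the protocol, storing all measurement results in ancillas. The variable $x$ then multiplies a Hamiltonian term of norm at most $1/2$. By the Dyson expansion, the $k$-th derivative of the final state has norm at most $(T/2)^k$. Leibniz's rule gives $|p_\pm^{(K)}|\le T^K$.

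At $x=0$ the nucleus is only rotated by the classical field and has no influence on any result. Thus $f=p_+-p_-$ satisfies

$$
f(0)=0,\qquad|f^{(K)}|\le2T^K .
$$

*Extrapolation.* Take the $K$ nodes $x_j=a(1+j/K)$, $0\le j<K$, which all lie in the allowed range. The Lagrange weights for extrapolation to zero are $\ell_j=\prod_{k\ne j}x_k/(x_k-x_j)$. They satisfy $\sum_j\ell_j=1$ and

$$
1\le\Lambda:=\sum_j|\ell_j|\le\sum_j\frac{(2K)^{K-1}}{j!\,(K-1-j)!}=\frac{(4K)^{K-1}}{(K-1)!}\le11^K .
$$

The interpolation remainder, with $f(0)=0$, gives

$$
\Big|\sum_j\ell_jf(x_j)\Big|\le\frac{2(2aT)^K}{K!}\le2\rho,\qquad\rho=\Big(\frac{2eaT}K\Big)^K . \tag{S3}
$$

*Two ensembles.* For each nucleus independently, draw $j$ with probability $|\ell_j|/\Lambda$ and set $a_i=x_j$. In the ensemble $\mu_\pm$, set $z_i=\pm\,\mathrm{sgn}\,\ell_j$.

Switching one nucleus from $\mu_+$ to $\mu_-$ changes the probability of any event by at most $2\rho/\Lambda\le2\rho$, by (S3). Switching all of them changes it by at most $2N\rho$.

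On the other hand, $M$ has mean $\pm N/(2\Lambda)$ and standard deviation at most $\sqrt N/2$. For large $N$ choose $K=\lfloor\ln N/(4\ln11)\rfloor$, so that $\Lambda\le N^{1/4}$. By Chebyshev's inequality, the sign of $M$ then identifies the ensemble with probability $1-o(1)$.

**(b)** If the protocol finds $M$ with probability $2/3$, the event "positive output" has probabilities under $\mu_\pm$ that differ by at least $1/3-o(1)$. For large $N$ we get $2N\rho\ge1/4$, that is,

$$
aT\ge\frac K{2e}\,(8N)^{-1/K}=\Omega(\ln N), \tag{S4}
$$

because $(8N)^{1/K}$ stays bounded. For bounded $N$, the output must distinguish the two states of one nucleus. Then $1/3\le f(a)\le2aT$ for a suitable event, so $aT\ge1/6$.

**(a)** Two uses of $U(\pi)$ give $U(\varphi)$ for any $\varphi$. Indeed, let $X$ be the conditional $\pi$ rotation about $x$. Then

$$
U(\varphi)=e^{-i\varphi M/2}\,X^\dagger e^{i\varphi M/2}X ,
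$$

and both $X$ and $X^\dagger$ are conjugates of $U(\pi)$ by global pulses.

Take $\varphi=\pi\Lambda/N$. Under $\mu_\pm$, the phase $\varphi M$ converges in probability to $\pm\pi/2$. One ideal NV measurement therefore distinguishes the ensembles with a probability difference of at least $1-4\varepsilon-o(1)$. For large $N$ this exceeds $1/4$, so (S4) holds with $2T$ in place of $T$.

For the dependence on $\varepsilon$, fix all nuclei but one. A single use of $U(\pi)$ reveals the state of the remaining nucleus, so $1-2\varepsilon\le f(x_j)\le1$ at every node. Equation (S3) gives $2\rho\ge1-2\varepsilon\Lambda$.

For $\varepsilon\le1/44$, take $K=\lfloor\ln(1/4\varepsilon)/\ln11\rfloor$. Then $\rho\ge1/4$, and so $aT\ge K/(8e)$. For all $\varepsilon\le1/10$ we also have $4/5\le f(a)\le2aT$. Together these bounds give $aT=\Omega(\max\{1,\ln N,\ln(1/\varepsilon)\})$, which proves (a).

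**(c)** Let $M$ be uniform over its $N+1$ values. Each readout passes the NV level through a binary symmetric channel. Even with feedback, it adds at most $1-h_2\big((1+C)/2\big)\le C^2$ bits of information about $M$, where $h_2$ is the binary entropy. Fano's inequality gives the claim. ∎

### S5. Proof of Theorem 4

Let $F(\mathbf A)$ be the single-spin sequence (6) for a $\pi$ rotation about $x$, designed for the range $[a_0,a_{\max}]$ with the quantity (4) at most $\delta$. It satisfies $F(0)=\mathbb 1$ and $L\tau=O(a_0^{-1}\ln(2/\delta))$. Define

$$
w(\mathbf A)=|\langle\downarrow|F(\mathbf A)|\uparrow\rangle|^2 .
$$

Within the range, $\|F-R_x(\pi)\|\le4\delta$, so $w\ge1-16\delta^2$. For any $\mathbf A$, each of the $8L$ blocks is within $\tau|\mathbf A|/2$ of the identity, so $w\le(4L\tau|\mathbf A|)^2$.

Write $F^\dagger I^zF=\nu\cdot\mathbf I$, where $\nu_z=1-2w$. Consider

$$
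h_1=I^z,\qquad h_2=-\tfrac12F^\dagger I^zF,\qquad h_3=R_z(\pi)\,h_2\,R_z(-\pi).
$$

The transverse parts of $h_2$ and $h_3$ cancel. For every $\mathbf A$ we therefore have

$$
h_1+h_2+h_3=2w(\mathbf A)\,I^z .
$$

This includes $\mathbf A=0$, which describes the branch $|0\rangle$. Each $e^{-ith_k}$, for either sign of $t$, is produced on all nuclei at once by global pulses and at most one use each of $F$ and $F^\dagger$.

For three terms of bounded norm and a bounded evolution time, Suzuki's formula of order $2k$ reaches operator-norm error $\varepsilon'$ with $O(25^k\varepsilon'^{\,-1/2k})$ exponentials (Ref. [22], Lemma 1 and Theorem 1). Its coefficients do not depend on the terms, so the same sequence works for all nuclei.

Use evolution time $\varphi/2$, error $\varepsilon'=\varepsilon/2N$, and $k=\lceil\sqrt{\ln(1/\varepsilon')}\rceil$. This gives $e^{-i\varphi PM_w}$ with error $\varepsilon/2$ from $e^{O(\sqrt{\ln(N/\varepsilon)})}$ uses of $F$ and $F^\dagger$. By (S1), the decoupling error can also be kept below $\varepsilon/2$.

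For the readout, use the estimator of S2 on a grid of spacing $1/4$ in $[-N/2,N/2]$. For an eigenvalue $m$ of $M_w$, the nearest grid point lies within $1/8$. There the ratio of sine to argument in (S2) is at least $0.97$. At any point with $|m'-m|\ge1/2$, it is at most $2/\pi$.

The mean scores per round therefore differ by at least $C/6$. Hoeffding's inequality and a union bound give failure probability at most $4Ne^{-nC^2/288}$. Taking $n=\lceil288\,C^{-2}\ln(4N/\eta)\rceil$ and gate error $\eta/n$ completes the proof. ∎
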